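\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\tu}{\tilde u}
\newcommand{\tB}{\tilde B}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title[Extinction profiles via Newtonian potentials]{The extinction profile of fast diffusion\\ via Newtonian potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Daskalopoulos and Sesum on the extinction profile of solutions to $u_t=\Delta u^m$ on $\R^N$, $0<m<\frac{N-2}{N}$, which lie between two Barenblatt solutions. The Newtonian potential of the difference between $u$ and a Barenblatt solution solves a linear equation, and one explicit function is a strict supersolution of that equation for every $m$ in the range. The weak maximum principle then gives convergence of the potentials, and the Aronson--B\'enilan inequality turns this into uniform convergence of the solutions. No $L^1$-contraction, entropy or compactness argument is needed.

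In the appendix the same proof is applied to data with no lower bound.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge3$ and $0<m<\frac{N-2}{N}$. In this range, non-negative solutions of the fast diffusion problem
\begin{equation}\label{eqn-u}
\begin{cases}
u_t=\Delta u^m & \text{in } \R^N\times(0,T),\\
u(\cdot,0)=u_0 & \text{in } \R^N
\end{cases}
\end{equation}
may vanish in finite time, and one would like to know their shape just before they do. For $m=\frac{N-2}{N+2}$ this is a question about singularities of the conformally flat Yamabe flow. Our aim is a short proof of the answer found by Daskalopoulos and Sesum \cite{DS} for solutions close to the Barenblatt family.

Fix $T>0$ and put
\[
q=\frac1{1-m},\qquad \gamma=-\frac1{N-2-Nm},\qquad C^*=\frac{2m(N-2-Nm)}{1-m}.
\]
The length $\ell=\ell(t)=(T-t)^\gamma$ increases to infinity as $t\to T$. The Barenblatt solutions with vanishing time $T$ are, for $k>0$,
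\[
B_k(x,t)=\Big(\frac{C^*(T-t)}{k\ell^2+|x|^2}\Big)^q=\ell^{-N}\tB_k(x/\ell),
\qquad \tB_k(y)=\Big(\frac{C^*}{k+|y|^2}\Big)^q.
\]
They decrease with $k$. Suppose that
\begin{equation}\label{eqn-trapped}
B_{k_1}(\cdot,0)\le u_0\le B_{k_2}(\cdot,0)\qquad\text{for some } k_1>k_2>0.
\end{equation}
Then $B_{k_1}\le u\le B_{k_2}$ by comparison, so the rescaled solution
\[
\tu(y,\tau)=\ell^N u(\ell y,t),\qquad \tau=-\log(T-t),
\]
stays between $\tB_{k_1}$ and $\tB_{k_2}$. By the mean value theorem, for $j,k$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{eqn-gap}
c\,|j-k|\,(1+|y|)^{-2q-2}\le|\tB_j-\tB_k|(y)\le C\,|j-k|\,(1+|y|)^{-2q-2}.
\end{equation}
Hence two distinct Barenblatt solutions have integrable difference exactly when
\[
b:=2q+2-N
\]
is positive, that is, when $m>\frac{N-4}{N-2}$. This divides the result into two cases.

\begin{thm}\label{thm-int}
Let $m>\frac{N-4}{N-2}$ and let $u_0$ satisfy \eqref{eqn-trapped}. There is a unique $k_0>0$ with
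\begin{equation}\label{eqn-mass}
\int_{\R^N}\big(u_0-B_{k_0}(\cdot,0)\big)\,dx=0,
\end{equation}
and $\tu(\cdot,\tau)-\tB_{k_0}\to0$ as $\tau\to\infty$, uniformly on $\R^N$ and in $L^1(\R^N)$.
\end{thm}

\begin{thm}\label{thm-nonint}
Let $N>4$ and $0<m\le\frac{N-4}{N-2}$. If $u_0$ satisfies \eqref{eqn-trapped} and $u_0-B_{k_0}(\cdot,0)\in L^1(\R^N)$ for some $k_0>0$, then $\tu(\cdot,\tau)\to\tB_{k_0}$ as $\tau\to\infty$, uniformly on $\R^N$.
\end{thm}

\begin{rem}
These are Theorems 1.1 and 1.2 of \cite{DS}, up to a relabelling of $k_1,k_2$ by the factor $T^{2\gamma}$. Condition \eqref{eqn-mass} is stated there as an equality of two masses. Both are infinite, and \eqref{eqn-mass} is the form used in the proof in \cite{DS}.
\end{rem}

The proof in \cite{DS} establishes an $L^1$-contraction principle, makes it strict, and applies the method of Osher and Ralston \cite{OR} to limits obtained by compactness. A weighted norm is introduced for Theorem \ref{thm-nonint}. Contraction arguments have since been used for other self-similar profiles, for instance in \cite{Hu,Hs}.

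The simplest earlier proof of both theorems that we know was found independently by Blanchet, Bonforte, Dolbeault, Grillo and V\'azquez \cite[Theorem 1.1]{BBDGV}. It combines $L^1$-contraction, conservation of relative mass, uniform regularity estimates and the dissipation of a relative entropy, and then passes to a limit. That method also leads to rates of convergence \cite{BBDGV,BGV}, which we do not discuss. Barriers for $u$ itself are constructed in \cite{FVWY} for $m<\frac{N-4}{N-2}$ and in \cite{FKW} for $m=\frac{N-4}{N-2}$, under pointwise assumptions on the tail of the perturbation.

We apply the maximum principle to the Newtonian potential of $u-B_k$ instead. The main observation is that $(k_2\ell^2+|x|^2)^{-(N-2)/2}$ is a strict supersolution of the equation for this potential precisely because $m<\frac{N-2}{N}$. It reduces both theorems to checking the sign of the potential for large $|x|/\ell$, which takes a few lines in each case. We never estimate $u-B_k$ in $L^1$ at positive times, and we need no uniform regularity estimates, subsequences or strong maximum principle. The borderline exponent $m=\frac{N-4}{N-2}$ requires no separate treatment.

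Several ingredients are borrowed. Potentials were used for uniqueness by Pierre \cite{P}. The closest work in method is that of Kim and McCann \cite{KM}, who compare Newtonian potentials to obtain the large-time behavior of finite mass solutions when $m>\frac{N-2}{N}$. The time integral of $u^m$ is a tool of Herrero and Pierre \cite{HP}. It is combined with the Aronson--B\'enilan inequality in \cite[Section 5 and Appendix]{DS} to obtain pointwise bounds, and Lemma \ref{lem-taub} below sharpens that device by a classical Tauberian argument. We have not found Lemma \ref{lem-barrier} or Corollary \ref{cor-sign} in the literature.

Section \ref{sec-prelim} contains the part of the argument common to both theorems. They are proved in Sections \ref{sec-int} and \ref{sec-nonint}, and the appendix treats data with no lower bound. The longer-lived solutions constructed in \cite{DS} are a separate matter and are not considered here.

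\section{Preliminary Estimates}\label{sec-prelim}

In this section we assume only that $0\le u_0\le B_{k_2}(\cdot,0)$. Positive constants $c,C$ are independent of $x$ and $t$. We will often use the identity
\begin{equation}\label{eqn-ell}
(T-t)\,\ell^{-Nm}=\ell^{2-N}.
\end{equation}

We take two standard facts for granted. First, for non-negative $u_0\in L^1_{\rm loc}$, problem \eqref{eqn-u} has a unique non-negative solution $u\in C([0,\infty);L^1_{\rm loc})$, and ordered data give ordered solutions \cite{HP}. In particular $u\le B_{k_2}$. Second, bounded solutions are locally H\"older continuous for $t>0$ \cite[Appendix B]{DGV}; under \eqref{eqn-trapped} they are smooth by the classical theory. This serves only to make \eqref{eqn-U} below hold pointwise.

For $\mu>1$, the solution $\mu^{-q}u(x,\mu t)$ starts below $u$, and so stays below it. This is the well-known scaling proof \cite{BC} of the Aronson--B\'enilan inequality \cite{AB}:
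\begin{equation}\label{eqn-AB}
t\mapsto t^{-q}u(x,t)\quad\text{is non-increasing.}
\end{equation}

Define
\[
U(x,t)=\int_t^T u^m(x,s)\,ds,\qquad U_k(x,t)=\int_t^T B_k^m(x,s)\,ds.
\]
Since $u\le B_{k_2}$, the function $U$ is continuous on $\R^N\times[0,T]$ and tends to zero as $|x|\to\infty$, uniformly in $t$. Also $u(\cdot,T)=0$, so integrating \eqref{eqn-u} over $(t,T)$ gives
\begin{equation}\label{eqn-U}
-\Delta U=u,\qquad U_t=-u^m.
\end{equation}
The first identity holds at $t=0$ too, in the sense of distributions. Let $\Gamma(x)=c_N|x|^{2-N}$ be the fundamental solution of $-\Delta$. As $u\le C(1+|x|)^{-2q}$ and $2q>2$, the potential $\Gamma*u(\cdot,t)$ vanishes at infinity, and Liouville's theorem shows that it equals $U(\cdot,t)$. The same applies to $U_k$. Therefore
\begin{gather}
(U-U_k)(\cdot,0)=\Gamma*\big(u_0-B_k(\cdot,0)\big),\label{eqn-init}\\
|U_j-U_k|(x,t)=\ell^{2-N}H_{jk}(x/\ell),\qquad H_{jk}:=\Gamma*|\tB_j-\tB_k|.\label{eqn-H}
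\end{gather}

The main step is a comparison with the function
\[
\psi(x,t)=(k_2\ell^2+|x|^2)^{-\frac{N-2}{2}}.
\]

\begin{lem}\label{lem-barrier}
Let $k\ge k_2$, let $\phi$ be $U-U_k$ or $U_k-U$, and suppose that $\phi(\cdot,0)\le0$ outside a ball. Then there is $A>0$ for which the following hold on $\R^N\times[0,T)$.
\begin{enumerate}
\item[(i)] $\phi\le A\psi$.
\item[(ii)] If $\phi(x,t)\le0$ whenever $|x|\ge R\,\ell(t)$, then
\[
\phi\le A\,(1-t/T)^\lambda\,\psi,\qquad \lambda=\frac{(N-2)\,k_2}{2\,(k_2+R^2)}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Choose $A>0$ with $\phi(\cdot,0)\le A\psi(\cdot,0)$. We prove (ii); the same proof with $R=\infty$ and $\lambda=0$ gives (i).

Write $Q=k_2\ell^2+|x|^2$. By the mean value theorem, $u^m-B_k^m=a\,(u-B_k)$ with $a(x,t)\ge mB_{k_2}^{m-1}$, because $u,B_k\le B_{k_2}$ and $m<1$. Hence \eqref{eqn-U} gives
\[
\phi_t=a\,\Delta\phi,\qquad a\ge\frac{(1-m)|\gamma|}{2}\,\frac{Q}{T-t}.
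\]
On the other hand $\ell'=|\gamma|\ell/(T-t)$, so
\[
\psi_t=-(N-2)|\gamma|\,\frac{k_2\ell^2}{(T-t)\,Q}\,\psi,
\qquad
\Delta\psi=-N(N-2)\,\frac{k_2\ell^2}{Q^2}\,\psi.
\]
Since $|\gamma|\big(\frac{N(1-m)}{2}-1\big)=\frac12$, it follows that
\[
\psi_t-a\,\Delta\psi\ge\frac{N-2}{2}\,\frac{k_2\ell^2}{Q}\,\frac{\psi}{T-t}.
\]
For $|x|<R\ell$ the right side is at least $\lambda\psi/(T-t)$. Thus $\Psi=A(1-t/T)^\lambda\psi$ satisfies $\Psi_t\ge a\Delta\Psi$ in that region.

Let $\varepsilon>0$ and $t_1<T$, and suppose that $z=\phi-\Psi-\varepsilon t$ has a positive supremum on $\R^N\times[0,t_1]$. The supremum is attained, since $\phi$ vanishes at infinity uniformly in $t$. At a maximum point we must have $t>0$ and $|x|<R\ell$. There $z_t\ge0\ge\Delta z$, which contradicts $z_t-a\Delta z\le-\varepsilon$. So $z\le0$, and we let $\varepsilon\to0$ and $t_1\to T$.
\end{proof}

Next we pass from potentials to solutions. The point is that $U$ is semiconvex in time, so its time derivative converges when it does.

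\begin{lem}\label{lem-taub}
If $\ell^{N-2}\sup_x|U-U_{k_0}|\to0$ as $t\to T$, then $\tu\to\tB_{k_0}$ uniformly on $\R^N$.
\end{lem}

\begin{proof}
Let $\phi=U-U_{k_0}$, so that $\phi_t=B_{k_0}^m-u^m$. We have $u,B_{k_0}\le C\ell^{-N}$, and the formula for $B_{k_0}$ shows that $|\partial_t\log B_{k_0}|\le C/(T-t)$. By \eqref{eqn-AB}, $(u^m)_t\le mq\,u^m/t$. Using \eqref{eqn-ell}, we get for each $x$
\[
\phi_{tt}\ge-C\,\frac{\ell^{-Nm}}{T-t}=-C\,\frac{\ell^{2-N}}{(T-t)^2},\qquad T/2<t<T,
\]
in the sense of distributions in $t$.

Take $t\ge3T/4$ and $h=\pm\delta\,(T-t)$ with $0<\delta\le\frac12$. Between $t$ and $t+h$, the quantities $T-t$ and $\ell$ change by bounded factors. So Taylor's formula gives
\[
h\,\phi_t(x,t)\le\phi(x,t+h)-\phi(x,t)+C\delta^2\ell^{2-N}\le\big(o(1)+C\delta^2\big)\,\ell^{2-N}
\]
as $t\to T$, uniformly in $x$ and with $C$ independent of $\delta$. Using both signs of $h$, and \eqref{eqn-ell} again, we obtain
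\[
\limsup_{t\to T}\ \ell^{Nm}\sup_x|u^m-B_{k_0}^m|\le C\delta.
\]
As $\delta$ is arbitrary, $\tu^m\to\tB_{k_0}^m$ uniformly. These functions are uniformly bounded, so the lemma follows.
\end{proof}

From now on $k_0>k_2$, which can always be arranged by decreasing $k_2$. For $k>k_2$, $k\ne k_0$, put
\begin{equation}\label{eqn-phik}
\phi_k=\sign(k_0-k)\,(U-U_k)=\sign(k_0-k)\,(U-U_{k_0})-|U_k-U_{k_0}|.
\end{equation}

\begin{cor}\label{cor-sign}
Suppose that for every such $k$ there is $R$ with $\phi_k(x,t)\le0$ whenever $|x|\ge R\,\ell(t)$ and $0\le t<T$. Then $\tu\to\tB_{k_0}$ uniformly on $\R^N$.
\end{cor}

\begin{proof}
Since $\psi\le C\ell^{2-N}$, Lemma \ref{lem-barrier}(ii) gives $\limsup_{t\to T}\ell^{N-2}\sup_x\phi_k\le0$. By \eqref{eqn-H} and \eqref{eqn-gap}, $\ell^{N-2}|U_k-U_{k_0}|\le C|k-k_0|$ for $k$ near $k_0$. Letting $k\to k_0$ from each side in \eqref{eqn-phik}, we obtain the hypothesis of Lemma \ref{lem-taub}.
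\end{proof}

To check the sign of $\phi_k$ we need two elementary facts about Newtonian potentials.

\begin{lem}\label{lem-newton}
\begin{enumerate}
\item[(i)] If $f\in L^1(\R^N)$ and $|f(x)|\le C(1+|x|)^{-2q-2}$, then
\[
\Gamma*f(x)=\Gamma(x)\int_{\R^N}f+o\big(|x|^{2-N}+|x|^{-2q}\big)\qquad\text{as }|x|\to\infty.
\]
\item[(ii)] If $j\ne k$, then $H_{jk}(y)\ge c\,\big(|y|^{2-N}+|y|^{-2q}\big)$ for $|y|\ge2$. If also $b\le0$, then $|y|^{N-2}H_{jk}(y)\to\infty$ as $|y|\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $0<\delta\le\frac12$. The ball $|z-x|<\delta|x|$ contributes at most $C\delta^2|x|^{-2q}$, in absolute value, to $\int\Gamma(x-z)f(z)\,dz$. Outside this ball, $\Gamma(x-z)/\Gamma(x)$ is bounded by $\delta^{2-N}$, and it tends to $1$ for each fixed $z$ as $|x|\to\infty$. By dominated convergence the rest of the integral is $\Gamma(x)\big(\int f+o(1)\big)$. Now let $\delta\to0$.

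(ii) Integrating only over $1\le|z|\le|y|$, where $\Gamma(y-z)\ge\Gamma(2y)$, and using \eqref{eqn-gap}, we get
\[
H_{jk}(y)\ge c\,|y|^{2-N}\int_1^{|y|}r^{-b-1}\,dr.
\]
For $|y|\ge2$ the integral is at least $c\,(1+|y|^{-b})$, and it tends to infinity if $b\le0$.
\end{proof}

\section{The integrable case}\label{sec-int}

When $b>0$, the potential has too little time to change in the region $|x|\gg\ell$. Its sign there is decided by the initial mass.

\begin{proof}[Proof of Theorem \ref{thm-int}]
By \eqref{eqn-trapped} and \eqref{eqn-gap}, the integral $\int(u_0-B_k(\cdot,0))\,dx$ is finite, continuous and strictly increasing in $k$. It is non-positive at $k_2$ and non-negative at $k_1$. So it has a unique zero $k_0$, which lies in $[k_2,k_1]$. Since $2q>N-2$, formula \eqref{eqn-init} and Lemma \ref{lem-newton}(i) give
\[
(U-U_{k_0})(x,0)=o\big(|x|^{2-N}\big)\qquad\text{as }|x|\to\infty.
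\]

As $mq+1=q$, the mean value theorem gives $\tB_{k_2}^m-\tB_{k_1}^m\le C|y|^{-2q}$. Hence, by \eqref{eqn-ell},
\[
\big|(U-U_{k_0})_t\big|\le B_{k_2}^m-B_{k_1}^m\le C\,\frac{\ell^{\,b}}{T-t}\,|x|^{-2q}.
\]
We integrate from $0$ to $t$, using $(\ell^{\,b})'=b|\gamma|\,\ell^{\,b}/(T-t)$, and find
\[
|U-U_{k_0}|(x,t)\le\Big(o(1)+C\,\big(\ell/|x|\big)^b\Big)\,|x|^{2-N},
\]
where $o(1)$ does not depend on $t$ and tends to zero as $|x|\to\infty$.

For $k\ne k_0$, on the other hand, \eqref{eqn-H} and Lemma \ref{lem-newton}(ii) give $|U_k-U_{k_0}|\ge c\,|x|^{2-N}$ when $|x|\ge2\ell$. Since $\ell(t)\ge\ell(0)$, it follows from \eqref{eqn-phik} that $\phi_k\le0$ for $|x|\ge R\,\ell(t)$, provided $R$ is large. Corollary \ref{cor-sign} yields the uniform convergence. Convergence in $L^1$ follows by dominated convergence, because $|\tu-\tB_{k_0}|\le\tB_{k_2}-\tB_{k_1}\in L^1(\R^N)$.
\end{proof}

\section{The non-integrable case}\label{sec-nonint}

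When $b\le0$, the gap between two Barenblatt potentials is much larger than $\psi$ in the region $|x|\gg\ell$. So the bound in Lemma \ref{lem-barrier}(i) is enough to decide the sign.

\begin{proof}[Proof of Theorem \ref{thm-nonint}]
By \eqref{eqn-trapped} and \eqref{eqn-gap}, Lemma \ref{lem-newton}(i) applies to $f=u_0-B_{k_0}(\cdot,0)$. With \eqref{eqn-init} it gives
\begin{equation}\label{eqn-tail}
(U-U_{k_0})(x,0)=O\big(|x|^{2-N}\big)+o\big(|x|^{-2q}\big)\qquad\text{as }|x|\to\infty.
\end{equation}
Fix $k>k_2$, $k\ne k_0$, and let $j=(k+k_0)/2$. By \eqref{eqn-H} and Lemma \ref{lem-newton}(ii), the right side of \eqref{eqn-tail} is negligible compared with $|U_j-U_{k_0}|(x,0)$. Hence $\phi_j(\cdot,0)\le0$ outside a ball, and Lemma \ref{lem-barrier}(i) gives $\phi_j\le A\psi\le A|x|^{2-N}$ for all $t\in[0,T)$. Therefore, with $y=x/\ell$,
\[
\phi_k=\phi_j-|U_j-U_k|\le|x|^{2-N}\big(A-|y|^{N-2}H_{jk}(y)\big).
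\]
By Lemma \ref{lem-newton}(ii) this is negative for large $|y|$. Corollary \ref{cor-sign} finishes the proof.
\end{proof}

\section{Appendix}

The lower bound in \eqref{eqn-trapped} entered the last proof only through \eqref{eqn-tail}. This gives at once the following statement. Its case $k_2=k_0$ is the theorem in the appendix of \cite{DS}.

\begin{thm}
Let $N>4$ and $0<m\le\frac{N-4}{N-2}$. Suppose that
\[
0\le u_0\le B_{k_2}(\cdot,0)\qquad\text{and}\qquad|u_0-B_{k_0}(\cdot,0)|\le g
\]
for some $k_0,k_2>0$ and some radial function $g\in L^1(\R^N)$. Then $\tu\to\tB_{k_0}$ uniformly on $\R^N$. In particular, $u$ vanishes exactly at time $T$.
\end{thm}

\begin{proof}
Since $g$ is radial, Newton's theorem gives $\Gamma*g\le\|g\|_{L^1}\Gamma$. By \eqref{eqn-init} this implies \eqref{eqn-tail}, and the rest of Section \ref{sec-nonint} applies without change.
\end{proof}

\end{document}
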